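\documentclass[aps,prl,reprint,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Learning the parton branching mechanism from hadrons \\ without a hadronization model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a closed-form method that extracts the splitting kernel of a DGLAP parton shower from final state hadrons at a single jet energy when hadronization is unknown. It needs no training and no parametrization of the kernel. For independent, scale invariant hadronization of angular size $r$, we prove that all power corrections in $r$ cancel. Under a regularity condition on the fragmentation function, $N$ events determine every smooth bin of the kernel, in momentum fraction and splitting angle, with error $O(N^{-1/2}+r^p)$ for every $p$. For explicit windows around a deflection angle $\vartheta$ the remaining bias is exponentially small in $\vartheta/r$. Up to the constant in the exponent, no method can do better, even with complete events. In the collinear limit, with bounded or Gaussian hadronization angles, the kernel is unique at all angles. The method also gives the $q\to qg$ and $g\to gg$ kernels from jet samples with unknown quark and gluon fractions.
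\end{abstract}

\maketitle

{\it Introduction.} Several approaches now infer the dynamics of QCD radiation from final state particles. In Ref.~\cite{Junipr} a probabilistic model was trained on clustering trees. In Ref.~\cite{Lai}, Lai, Neill, P\l osko\'n and Ringer showed numerically that a Generative Adversarial Network (GAN) recovers the splitting function of a gluon shower, its splitting angles and their dependence on the hard scale. That study used final state partons and a generator pre-trained near the true values. In Ref.~\cite{Bieringer} invertible networks measured up to three kernel parameters at a time from hadrons, with hadronization supplied by a fixed simulation. Conversely, hadronization has been fitted for a given shower~\cite{HadML}. See also Ref.~\cite{Assi} for the correction of showers with moment constraints.

In an experiment the shower and hadronization are both unknown. A model that reproduces the data may then have traded an error in one for an error in the other, and the results above do not bound this effect. Groomed momentum fractions~\cite{zg}, the Lund plane~\cite{Lund} and energy correlators~\cite{EEC} probe splittings more directly, but receive power corrections from hadronization.

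In this work, we solve this inverse problem for a class of showers that includes the DGLAP shower of Ref.~\cite{Lai}, followed by an unknown scale invariant hadronization stage. In the logarithm of the Legendre moments of the hadron spectrum, every order of the hadronization correction is a contact term at zero angle. It therefore drops out of the kernel at finite angle. We turn this observation into an estimator with explicit error bounds and prove that its accuracy is essentially optimal. To our knowledge, this is the first such guarantee for a splitting kernel with hadronization left unspecified.

Some ingredients are well known. Legendre moments exponentiate in multiple scattering~\cite{GS}, as do transverse momentum distributions in impact parameter space~\cite{CSS}, where nonperturbative corrections form a series in $b_T^2$~\cite{Ebert}. Undoing the exponential with a logarithm is known as Fourier-log deconvolution~\cite{JS} or decompounding~\cite{BG}, and has been studied on spheres and groups~\cite{LeBihan,Said,Kennerland}. Additional noise has been treated when it is Gaussian~\cite{BR,Gugushvili} or when several channels are available~\cite{Garnier}. Fragmentation laws were estimated from the sizes of undistorted fragments in Ref.~\cite{HK}. Our uniqueness proof uses Hadamard's theorem, as does the blind deconvolution of Ref.~\cite{Gassiat}. What we add is the cancellation to all orders of a non-Gaussian distortion that is never measured, the matching lower bound, and the extension to mixing parton flavors.

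{\it The parton shower.} We consider $d$ types of partons, where $d=1$ is the pure gluon case. A parton of energy $Q$ starts along the polar axis and evolves over a Monte Carlo time $0\le t\le T$. Partons branch independently, with uniform azimuth and opening angle $0<\theta\le\pi/2$. We use the kinematics of Ref.~\cite{Lai}, where a daughter with momentum fraction $0<z<1$ is deflected from its parent by the angle $\vartheta$ with
\begin{equation}\label{eq:kin}
\cos\vartheta=\frac{z+(1-z)\cos\theta}{\sqrt{1-2z(1-z)(1-\cos\theta)}}\,.
\end{equation}
We write $u=\sin^2(\vartheta/2)$. Let $\nu_{ij,t}(\dd z,\dd\theta)$ be the rate at which type $i$ produces daughters of type $j$, counting both daughters, and let $\Gamma_i(t)$ be the total branching rate. The rates may depend arbitrarily on $z,\theta,t$ and $Q$, but not on the energy of the branching parton. We define
\begin{equation}
\nu=\sum_i\int_0^T\!\dd t\,\nu_{ii,t}\,,\qquad \Lambda=\sum_i\int_0^T\!\dd t\,\Gamma_i(t)<\infty\,.
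\end{equation}
Energy conservation gives $\int z\,\dd\nu\le\Lambda$.

The kernel $\nu$ is our target. For the shower of Ref.~\cite{Lai} it is $\dd\nu=P_{gg}(z)\,\dd z\,|\dd t(Q,\theta)|$. It thus contains the Altarelli-Parisi splitting function and the ordering variable $t(Q,\theta)$, up to one common normalization. Given angular ordering, it fixes the distributions of all successive splittings. That shower also freezes partons with energy below $\epsilon Q$, a regulator which we treat in the supplemental material.

At time $T$ every parton turns into hadrons $h$ with relative energy fractions $y_h$, $\sum_h y_h\le 1$, at angles $\chi_h$ to the parton. We assume that this step is azimuthally symmetric and independent for different partons. Its probability law may depend on the type of the parton but not on its energy or history. This is the same scale invariance that the shower and its angular cutoff have. Otherwise the law is arbitrary. It can include any multiplicity, any correlation between $y_h$ and $\chi_h$, decays and unknown species-dependent efficiencies.

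We choose $d$ real weights $|w_\alpha(h)|\le1$ that depend on the hadron species. For $d=1$ one can take $w=1$. For ${\rm Re}\,a\ge1$ we introduce the $d\times d$ matrices
\begin{equation}
[H_j(a)]_{i\alpha}=\Big\langle\sum_h w_\alpha(h)\,y_h^a\sin^{2j}(\chi_h/2)\Big\rangle_i\,,
\end{equation}
where $H_0$ is the Mellin transform of the fragmentation functions. We call $r$ a hadronization radius at $a$ if $H_0(a)$ is invertible and, in operator norm,
\begin{equation}\label{eq:radius}
\sum_{j\ge1}\frac{\|H_0(a)^{-1}H_j(a)\|}{r^{2j}\,(j!)^2}\le\frac12\,.
\end{equation}
For $d=1$, $w=1$ and real $a$, this says that the $y^a$-weighted mean of the Bessel function $I_0(2\sin(\chi/2)/r)$ is at most $3/2$. It holds, for example, if all $\chi_h\le r$. Gaussian and exponential tails of width comparable to $r$ are also allowed. Only an upper bound $r$ has to be known.

{\it Data representation and setup of the inversion.} We use $d$ samples of $N$ independent events at the same $Q$. Sample $s$ starts from type $i$ with an unknown probability $F_{si}$, where $\det F\neq0$. From the final momentum fractions $Z_h$ and polar angles $\Theta_h$ we form
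\begin{equation}\label{eq:M}
M_{s\alpha}(a,\ell)=\Big\langle\sum_h w_\alpha(h)\,Z_h^a\,P_\ell(\cos\Theta_h)\Big\rangle_s
\end{equation}
and $D(a,\ell)=\det M(a,\ell)$, where $P_\ell$ is a Legendre polynomial. The sum is permutation invariant and bounded by one in every event. No clustering is needed.

With $\lambda_\ell=\ell(\ell+1)$, let $L$ be the largest integer with $\lambda_Lr^2\le1$. For a test function $f(u)=\sum_\ell f_\ell P_\ell(1-2u)$ we define
\begin{equation}\label{eq:I}
I(a,f)=\sum_{\ell=1}^{L}f_\ell\,\ln\frac{D(a,\ell)}{D(a,0)}\,.
\end{equation}
The estimator $\hat I$ is obtained by using sample averages in Eq.~(\ref{eq:M}).

To see why this works, take $d=1$. The spectrum factorizes as
\begin{equation}
\frac{D(a,\ell)}{D(a,0)}=e^{\int z^a(P_\ell-1)\dd\nu}\Big(1-\lambda_\ell\frac{H_1}{H_0}+\dots\Big)\,,
\end{equation}
and $\lambda_\ell$ acts as minus the Laplacian on the sphere. In the spectrum, the $O(r^2)$ term is therefore a Laplacian of the parton distribution, which is present at all angles. In the logarithm it stands alone and is a Laplacian of a delta function at the pole. The same holds at every higher order.

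{\it Analytical results.} We first bound the effect of hadronization and then include the statistical error. All proofs are given in the supplemental material.

{\bf Result 1.} {\it Let $r$ be a hadronization radius at a real $a\ge1$. Let $f$ be smooth on $[0,1]$ with $f(u)=O(u^m)$ as $u\to0$, for an integer $m\ge1$. Then}
\begin{equation}\label{eq:main}
\Big|I(a,f)-\!\int\! z^af\,\dd\nu\Big|\le(d\ln2+2\Lambda)\,r^{2m}\sum_\ell|f_\ell|\lambda_\ell^m .
\end{equation}
{\it The term $2\Lambda$ is absent if $f$ is a polynomial of degree at most $L$. The bound also holds for complex $a$ if Eq.~(\ref{eq:radius}) holds on the vertical segment from ${\rm Re}\,a\geq 1$ to $a$, along which the logarithm is continued.}

If $f$ vanishes near $u=0$, every $m$ is allowed, so there is no power correction of any order. For a quantitative example, take an integer $n\ge2$ and
\begin{equation}\label{eq:window}
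f=W^m,\quad W=c\,\frac{\sin^4(n\vartheta/2)}{\sin^2(\vartheta/2)}\,,\quad m=\Big\lfloor\frac1{2enr}\Big\rfloor\ge1\,,
\end{equation}
with $c$ chosen such that $\max W=1$. This window peaks at an angle $\vartheta_*$ between $4/(\pi n)$ and $\pi/n$. For any shower in our class,
\begin{equation}\label{eq:exp}
\Big|I(a,f)-\!\int\! z^af\,\dd\nu\Big|\le3.4\,d\,\frac{\vartheta_*}{r}\exp\Big(-\frac{\vartheta_*}{\pi e\,r}\Big)\,.
\end{equation}

The inversion is also stable. Let $a$ be real and $D_{\min}=\min_{\ell\le L}|D(a,\ell)|$, which is measurable. If each entry of $M$ changes by at most $\delta\le D_{\min}/(2d\cdot d!)$, then $I$ changes by at most
\begin{equation}\label{eq:stab}
\frac{4\,d\cdot d!\;\delta}{D_{\min}}\sum_\ell|f_\ell|\,.
\end{equation}
With probability at least $1-\eta$, the sampling error satisfies $\delta^2\le(2/N)\ln[2d^2(L+1)/\eta]$.

Next we invert the Mellin transform to resolve the $z$ dependence. This requires that hadronization does not erase it.

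{\bf Result 2.} {\it Let $G(z,\theta)$ be real and smooth, with compact support in $0<z<1$, $0<\theta<\pi/2$. Suppose that, for known $\kappa,\beta,r_0$ and all $a=2+i\omega$,}
\begin{equation}\label{eq:reg}
\|H_0^{-1}\|\le\kappa(1+|\omega|)^\beta,\qquad\sum_{j\ge1}\frac{\|H_j\|}{r_0^{2j}(j!)^2}\le1\,.
\end{equation}
{\it Then an explicit estimator $\hat G$ built from Eq.~(\ref{eq:I}) satisfies, for every $p\ge1$,}
\begin{equation}\label{eq:rate}
\Big\langle\Big|\hat G-\int G\,\dd\nu\Big|\Big\rangle\le C_p\big(N^{-1/2}+r_0^{\,p}\big)\,.
\end{equation}
{\it The constant depends only on $G,p,d,\kappa,\beta$, a known upper bound on $\Lambda$ and a lower bound on $|\det F|$.}

For $d=1$, the first condition holds for the usual fragmentation functions $y^{b_1}(1-y)^{b_2}$. Varying $G$ maps out $P_{gg}(z)$ and $t(Q,\theta)$. Each $Q$ is treated separately, so the scaling behavior is an output. We now ask whether a method with access to complete events, such as a GAN, could achieve better rates.

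{\bf Result 3.} {\it Let $a\ge1$ be real and take the window (\ref{eq:window}) with $n\ge4$. There are two gluon models with hadronization radius $r$ whose complete events have identical distributions, and for one of which any estimator of $\int z^af\,\dd\nu$ has a mean error of at least}
\begin{equation}\label{eq:lower}
2^{-a}\ln(3/2)\,e^{-\vartheta_*/r}\,.
\end{equation}
{\it The rate $N^{-1/2}$ in Eq.~(\ref{eq:rate}) cannot be improved either.}

The ambiguity in Eq.~(\ref{eq:lower}) comes from a rare wide-angle splitting that can be assigned to either stage. It disappears if hadronization has light tails. We show this in the collinear limit, where directions are vectors in a plane, $\vartheta=(1-z)\theta$, and $P_\ell(\cos\Theta)$ becomes $J_0(k\Theta)$.

{\bf Result 4.} {\it In the collinear limit, consider models with $\langle\sum_hy_h\exp(c\chi_h^{1+\sigma})\rangle_i<\infty$ for some $c,\sigma>0$ and with $\det H_0(a)\ne0$ for all integers $a\ge1$. Two such models with the same single-hadron spectra have the same $\nu$ at all angles. This is false for $\sigma=0$.}

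For $d=1$ and $w=1$ the determinant condition is automatic as soon as hadrons are produced. Any gluon model in this class that fits the spectrum exactly has therefore found the true kernel, even at angles below $r$. No rate is claimed at those angles.

Lastly, we consider a shower with $q\to qg$, $g\to gg$ and $g\to q\bar q$, whose rates respect flavor symmetry and charge conjugation. If hadronization also respects charge conjugation, the charge-weighted spectrum of a quark-enriched sample obeys the $d=1$ formulas with $\nu=\nu_{qq}$. Two flavor-averaged samples with different gluon fractions, and two hadron weights, obey the $d=2$ formulas with $\nu=\nu_{qq}+\nu_{gg}$. Provided the conditions on $H_j$ hold in both channels, we obtain the $q\to qg$ kernel from the first and the $g\to gg$ kernel from the difference. The gluon fractions and the $g\to q\bar q$ kernel need not be known.

{\it Conclusions.} In this letter we showed that the splitting kernel of a scale invariant shower can be read off from hadrons by an explicit formula, without a model of hadronization. Compared with Ref.~\cite{Lai}, the result covers hadrons and quarks, needs no initial guess, and has proven error bounds whose form is optimal.

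Our results are analytical and have not been tested on simulated events. The constants are not optimized, and the statistical one grows exponentially with $\Lambda$. We do not reconstruct $g\to q\bar q$, and the order of the emissions remains an input. Most importantly, independent scale invariant hadronization is an idealization. If the hadronization angles depend on the parton energy, as they do in QCD, we only prove an error of second order in these angles. Extending the cancellation to that case, and to color-connected partons, is the main open problem on the way to experimental data.

\newpage
\widetext
\appendix

\section{Supplemental material}

We first derive the factorization of the spectrum and the cancellation of power corrections. We then treat the statistical error, the lower bounds and uniqueness. The last section concerns the energy cutoff and other departures from scale invariance.

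\section{The factorization of the hadron spectrum}

Fix $a$ and $\ell$. Let $\mu_{i\alpha}(t)$ be the average in Eq.~(\ref{eq:M}) for a parton of type $i$ and energy $Q$ that moves along the axis at time $t$. The cascade of any parton is azimuthally symmetric about its direction. By the addition theorem for Legendre polynomials and scale invariance, a parton with energy fraction $z$ at polar angle $\vartheta$ therefore contributes $z^aP_\ell(\cos\vartheta)\mu_{i\alpha}(t)$. Conditioning on the first branching after time $t$ and differentiating, we find
\begin{equation}\label{eq:ode}
-\frac{\dd\mu}{\dd t}=A(t)\,\mu\,,\qquad A_{ij}(t)=\int z^aP_\ell(\cos\vartheta)\,\dd\nu_{ij,t}-\delta_{ij}\Gamma_i(t)\,,\qquad \mu(T)=H(a,\ell)\,,
\end{equation}
where $H_{i\alpha}(a,\ell)=\langle\sum_hw_\alpha y_h^aP_\ell(\cos\chi_h)\rangle_i$. The matrices $A(t)$ need not commute, but by Liouville's formula the determinant of the evolution matrix is $\exp\int\dd t\,\tr A$. Since $M=F\mu(0)$,
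\begin{equation}\label{eq:fact}
D(a,\ell)=\det F\;\exp\Big[\int z^aP_\ell(\cos\vartheta)\,\dd\nu-\Lambda\Big]\det H(a,\ell)\,.
\end{equation}

For the quark-gluon shower, average Eq.~(\ref{eq:ode}) over all quarks and antiquarks. Flavor symmetry closes the equations on this average and the gluon, which gives Eq.~(\ref{eq:fact}) with $d=2$. For a weight that is odd under charge conjugation we have $\mu_g=0$ and $\mu_{\bar q}=-\mu_q$ at $t=T$, and Eq.~(\ref{eq:ode}) preserves both relations. Each $\mu_q$ then evolves with $A_{qq}$ alone. This gives Eq.~(\ref{eq:fact}) with $d=1$ and $F=1$, where $H$ is the sum over flavors weighted by the net quark fractions of the sample.

\section{The cancellation of power corrections}

We use the expansion
\begin{equation}
P_\ell(1-2u)=\sum_{j\ge0}\frac{(-u)^j}{(j!)^2}\,q_j(\lambda_\ell)\,,\qquad q_j(\lambda)=\prod_{i=0}^{j-1}(\lambda-\lambda_i)\,.
\end{equation}
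For $j\le\ell$ each factor of $q_j(\lambda_\ell)$ lies in $[0,\lambda_\ell]$, and for $j>\ell$ the product vanishes. Hence $0\le q_j(\lambda_\ell)\le\lambda_\ell^j$ for all $j$ and $\ell$. We obtain
\begin{equation}
H(a,\ell)=H_0\,(1+X_\ell)\,,\qquad X_\ell=\sum_{j\ge1}q_j(\lambda_\ell)B_j\,,\qquad B_j=\frac{(-1)^j}{(j!)^2}H_0^{-1}H_j\,.
\end{equation}
Let $x_\ell=\lambda_\ell r^2$. For $\ell\le L$ we have $x_\ell\le1$, so Eq.~(\ref{eq:radius}) gives $\|X_\ell\|\le1/2$. It follows that
\begin{equation}\label{eq:log}
\ln\frac{D(a,\ell)}{D(a,0)}=\int z^a\,[P_\ell(1-2u)-1]\,\dd\nu+\tr\ln(1+X_\ell)\,,
\end{equation}
where the matrix logarithm is defined by its power series. The branch is correct because the right-hand side is real for real $a$ and continuous along the vertical segment. Equation~(\ref{eq:fact}) also gives
\begin{equation}\label{eq:Dlow}
|D(a,\ell)|\ge2^{-d}e^{-2\Lambda}\,|\det F\,\det H_0(a)|\,,\qquad\ell\le L\,.
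\end{equation}

We organize the last term of Eq.~(\ref{eq:log}) with two formal power series in a variable $s$,
\begin{equation}
\tr\ln\Big(1+\sum_{j\ge1}s^jq_j(\lambda)B_j\Big)=\sum_{j\ge1}c_j(\lambda)s^j\,,\qquad
-\ln\Big(1-\sum_{j\ge1}s^j\,\frac{\|B_j\|}{r^{2j}}\Big)=\sum_{j\ge1}b_js^j\,.
\end{equation}
Each $c_j$ is a polynomial in $\lambda$ of degree at most $j$. The $b_j$ are nonnegative, and $\sum_jb_j\le\ln2$ by Eq.~(\ref{eq:radius}). Comparing the two series term by term and using $|\tr B|\le d\|B\|$, we find $|c_j(\lambda_\ell)|\le d\,b_jx_\ell^j$ for all $\ell$. Therefore
\begin{equation}\label{eq:tails}
\sum_{j\ge m}|c_j(\lambda_\ell)|\le d\ln2\;x_\ell^m\quad(\ell\le L)\,,\qquad\quad
\sum_{j<m}|c_j(\lambda_\ell)|\le d\ln2\;x_\ell^m\quad(\ell>L)\,.
\end{equation}
For $\ell\le L$ the series converges absolutely at $s=1$, where it equals $\tr\ln(1+X_\ell)$.

The operator ${\cal L}=-\partial_u\,u(1-u)\,\partial_u$ has eigenfunctions $P_\ell(1-2u)$ with eigenvalues $\lambda_\ell$. Repeated integration by parts with ${\cal L}$ shows that the $f_\ell$ decay faster than any power of $\ell$. Moreover, ${\cal L}$ lowers the order of a zero at $u=0$ by at most one. Since $P_\ell(1)=1$, we have
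\begin{equation}\label{eq:contact}
\sum_\ell f_\ell\lambda_\ell^i=({\cal L}^if)(0)=0\quad(0\le i<m)\,,\qquad\text{and so}\qquad\sum_\ell f_\ell\,c_j(\lambda_\ell)=0\quad(j<m)\,.
\end{equation}
We multiply Eq.~(\ref{eq:log}) by $f_\ell$ and sum over $\ell\le L$, noting that the $\ell=0$ term vanishes. With Eq.~(\ref{eq:contact}) and $\sum_\ell f_\ell(P_\ell-1)=f$, this gives the identity
\begin{equation}
I(a,f)-\int z^af\,\dd\nu=\sum_{\ell\le L}f_\ell\sum_{j\ge m}c_j(\lambda_\ell)-\sum_{\ell>L}f_\ell\sum_{j<m}c_j(\lambda_\ell)-\sum_{\ell>L}f_\ell\int z^a(P_\ell-1)\,\dd\nu\,.
\end{equation}
The first two terms are bounded by Eq.~(\ref{eq:tails}). In the third, the integral is at most $2\Lambda\le2\Lambda x_\ell^m$ in modulus. The third term is absent for a polynomial of degree at most $L$. This proves Result~1.

We now consider the window (\ref{eq:window}). The function $\sin^2(n\vartheta/2)$ is a polynomial of degree $n$ in $u$ that vanishes at $u=0$. Thus $f=O(u^m)$ is a polynomial of degree $L'=m(2n-1)$, with $\lambda_{L'}r^2\le(2mnr)^2\le e^{-2}$.

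Evaluating $W$ at $\vartheta=\pi/n$ gives $c\le\pi^2/(4n^2)$. Hence $W\le\min[1,\pi^2/(4n^2u)]$ and $\int_0^1f^2\dd u\le\pi^2/(2n^2)$. By the Cauchy-Schwarz inequality and orthogonality,
\begin{equation}
\sum_\ell|f_\ell|\le(L'+1)\Big(\int_0^1f^2\,\dd u\Big)^{1/2}\le\sqrt2\,\pi m\,.
\end{equation}
Result~1 then bounds the bias by $3.1\,d\,m\,e^{-2m}$.

For $\vartheta>\pi/n$ we have $W(\vartheta)<W(\pi/n)$, so $\vartheta_*\le\pi/n$. From $W\le cn^4\vartheta^2/4$ we get $\vartheta_*\ge4/(\pi n)$. Therefore $\vartheta_*/(2\pi er)-1\le m\le\pi\vartheta_*/(8er)$, which yields Eq.~(\ref{eq:exp}).

\section{The statistical error and the reconstruction of the kernel}

The true and the sampled entries of $M$ are at most one in modulus. Changing each by at most $\delta$ thus changes $D$ by at most $d\cdot d!\,\delta$. Equation~(\ref{eq:stab}) follows by applying $|\ln(1+x)|\le2|x|$, valid for $|x|\le1/2$, to the numerator and the denominator in Eq.~(\ref{eq:I}). By Hoeffding's inequality, a mean of $N$ independent variables in $[-1,1]$ deviates by more than $\delta$ with probability at most $2e^{-N\delta^2/2}$. A union bound over the $d^2(L+1)$ entries gives the stated sampling error.

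We turn to Result~2. From Eq.~(\ref{eq:kin}),
\begin{equation}
\frac{\partial\vartheta}{\partial\theta}=\frac{(1-z)(1-z+z\cos\theta)}{1-2z(1-z)(1-\cos\theta)}>0\,.
\end{equation}
We can therefore regard $G$ as a smooth function of $(z,u)$, extended by zero, with compact support in $(0,1)^2$. Mellin inversion gives
\begin{equation}
G(z,u)=\int\dd\omega\,z^{2+i\omega}f^\omega(u)\,,\qquad f^\omega(u)=\frac1{2\pi}\int_0^1\dd z\,z^{-3-i\omega}\,G(z,u)\,.
\end{equation}
Each $f^\omega$ vanishes near $u=0$. Integration by parts in $\ln z$ and with ${\cal L}$ shows that, for every $k$,
\begin{equation}\label{eq:decay}
|f^\omega_\ell|\le C_k\,(1+|\omega|)^{-k}(1+\ell)^{-k}\,.
\end{equation}
We set
\begin{equation}
\rho=\max(r_0,N^{-1/2})\,,\qquad r=\rho^{1/2}\,,\qquad\Omega=\rho^{-1/(4d\beta+2)}\,,\qquad\hat G={\rm Re}\int_{-\Omega}^{\Omega}\dd\omega\,\hat I(2+i\omega,f^\omega)\,.
\end{equation}
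If the logarithms do not exist we put $\hat G=0$. We then clip $\hat G$ to the allowed range $|\int G\,\dd\nu|\le\Lambda\sup|G/z|$, using the known bound on $\Lambda$. Clipping never increases the error. It also makes Eq.~(\ref{eq:rate}) trivial unless $\rho$ is small, which we now assume.

For $|\omega|\le\Omega$, Eq.~(\ref{eq:reg}) bounds the left-hand side of Eq.~(\ref{eq:radius}) by $\kappa(1+\Omega)^\beta r_0^2/r^2\le\kappa(1+\Omega)^\beta\rho$. Since $\Omega^\beta\le\rho^{-1/4}$, this is below $1/2$ for small $\rho$. Result~1 thus applies on the whole segment with any $m$. Together with Eq.~(\ref{eq:decay}), which also controls the omitted region $|\omega|>\Omega$, it shows that the error at exact $M$ is at most $C_p\rho^p\le C_p(r_0^p+N^{-1/2})$.

It remains to bound the fluctuations. Let $E(\omega)$ be the sampling error of one entry of $M(2+i\omega,\ell)$. Because $Z^2|\ln Z|\le Z$, each event contributes at most one to this entry and to its $\omega$ derivative. Hence $\langle|E|^2\rangle$ and $\langle|E'|^2\rangle$ are at most $1/N$. On a unit interval, $\sup|E|^2\le\int(2|E|^2+|E'|^2)\,\dd\omega$, so
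\begin{equation}
\Big\langle\sup_{|\omega|\le\Omega}|E|^2\Big\rangle\le\frac{3(2\Omega+1)}{N}\,.
\end{equation}
Equations~(\ref{eq:reg}) and (\ref{eq:Dlow}) give $|D|\ge C^{-1}(1+|\omega|)^{-d\beta}$. Call the data good if $|\hat D/D-1|\le1/2$ for all $\ell\le L$ and $|\omega|\le\Omega$. By Markov's inequality and a union bound, the data fail to be good with probability at most
\begin{equation}
C\,(L+1)\,\Omega^{2d\beta+1}/N\le C'N^{-1/2}\,,
\end{equation}
since $L$ and $\Omega^{2d\beta+1}$ are both at most $\rho^{-1/2}\le N^{1/4}$. Because of the clipping, this case adds $O(N^{-1/2})$ to the mean error.

For good data, the sampled and exact logarithms differ by the principal values of $\ln(\hat D/D)$ at $\ell$ and at $0$. Their mean contribution to the error is at most
\begin{equation}
CN^{-1/2}\int\dd\omega\,(1+|\omega|)^{d\beta}\sum_\ell|f_\ell^\omega|\,.
\end{equation}
The integral is finite by Eq.~(\ref{eq:decay}). This proves Result~2.

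\section{Limits for any method}

Take any gluon shower and append an extra stage in which partons branch with $z=1/2$ and $\theta=2\vartheta_*\le\pi/2$. Let the integrated rate of this stage be $\gamma=\ln(3/2)\,e^{-\vartheta_*/r}$. In the first model the stage belongs to the shower, which our class permits, and each parton becomes one hadron. In the second model the stage is the hadronization. The two models generate identical events.

We check Eq.~(\ref{eq:radius}) for the second model. With the weight $y^a$, the number $\tilde n$ of branchings in the ancestry of a hadron within this stage is Poisson distributed with mean $2^{1-a}\gamma\le\gamma$. We also have $\chi\le\tilde n\vartheta_*$ and $I_0(x)\le e^x$. The weighted mean of $I_0(2\sin(\chi/2)/r)$ is thus at most $\exp[\gamma(e^{\vartheta_*/r}-1)]\le3/2$, as required.

The two kernels differ by a point mass $2\gamma$ at $z=1/2$, $\vartheta=\vartheta_*$, where $f=1$. The two values of $\int z^af\,\dd\nu$ hence differ by $2^{1-a}\gamma$. By the triangle inequality, any estimator misses one of them by at least half of this on average, which is Eq.~(\ref{eq:lower}).

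For the statistical limit, take a gluon shower with $\int G\,\dd\nu\ne0$ and multiply all its rates by $1+\xi$, at fixed hadronization. The relative entropy of the two branching histories is $\xi-\ln(1+\xi)$ times the mean number $e^\Lambda-1$ of branchings. This is at most $\xi^2e^\Lambda/2$, and passing to hadrons cannot increase it. For $\xi=e^{-\Lambda/2}N^{-1/2}$, Pinsker's inequality bounds the total variation distance between the two $N$-event samples by $1/2$. The mean errors of any estimator in the two models then add up to at least $\xi|\int G\,\dd\nu|/2$. This completes the proof of Result~3.

\section{Uniqueness in the collinear limit}

The azimuthal average of $J_0(k|\vec x+\vec x\,'|)$ is $J_0(kx)J_0(kx')$, so the derivation of Eq.~(\ref{eq:fact}) carries over. Fix an integer $a\ge1$. Then $D=e^{\Psi(k)}g(k)$, where
\begin{equation}
\Psi(k)=\int z^aJ_0(k\vartheta)\,\dd\nu\,,\qquad g(k)=e^{-\Lambda}\det F\,\det H(a,k)\,,\qquad g(0)\ne0\,.
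\end{equation}
The function $\Psi$ is entire, since $\vartheta$ is bounded. For complex $k$ we have $|J_0(k\chi)|\le e^{|k|\chi}\le\exp(c\chi^{1+\sigma}+C|k|^{1+1/\sigma})$, so $g$ is entire of finite order.

If two models have the same spectra, then $e^{\Psi-\tilde\Psi}=\tilde g/g$ for real $k$, and hence for all complex $k$. We use two classical facts~\cite{Levin}. An entire quotient of entire functions of finite order has finite order. By Hadamard's theorem, an entire function of finite order without zeros is the exponential of a polynomial. Thus $\Psi-\tilde\Psi$ is a polynomial.

Both $\Psi$ and $\tilde\Psi$ tend to zero for real $k\to\infty$, because $\vartheta>0$ and the measures are finite. The polynomial therefore vanishes. Its Taylor coefficients give $\int z^a\vartheta^{2j}\,\dd(\nu-\tilde\nu)=0$ for all integers $a\ge1$ and $j\ge0$. By the Weierstrass approximation theorem, $\nu=\tilde\nu$.

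The planar version of the two models in the previous section has $\langle\sum_hy_he^{c\chi_h}\rangle<\infty$ for every $c$, identical events and different kernels. Uniqueness thus fails for $\sigma=0$, which completes the proof of Result~4.

\section{The energy cutoff and other departures from scale invariance}

The gluon shower of Ref.~\cite{Lai} restricts $\epsilon<z<1-\epsilon$ and does not evolve partons with $Z<\epsilon$. At parton level it can still be inverted exactly. Let $n_\ell(\dd Z)$ be the final parton spectrum weighted by $P_\ell(\cos\Theta)$, and let $\nu_\ell(\dd z)$ be $P_\ell(\cos\vartheta)\,\nu$ integrated over $\theta$. Without freezing, Eq.~(\ref{eq:fact}) states that $n_\ell=e^{-\Lambda}\sum_j\nu_\ell^{*j}/j!$, where $*$ is the Mellin convolution. Energies only decrease along the cascade, so freezing does not affect this relation for $Z>\epsilon$. The logarithmic series of Ref.~\cite{BG} then gives
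\begin{equation}
\nu_\ell=\sum_{j=1}^{J}\frac{(-1)^{j+1}}{j}\,\big(e^\Lambda n_\ell-\delta_1\big)^{*j}\quad\text{for }z>\epsilon\,,\qquad J=\Big\lfloor\frac{\ln\epsilon}{\ln(1-\epsilon)}\Big\rfloor\,.
\end{equation}
Here $\delta_1$ is the unit mass at $Z=1$ and $e^{-\Lambda}$ is the fraction of one-parton events. The series terminates because its $j$th term is supported in $z\le(1-\epsilon)^j$. Since the $\nu_\ell$ determine $\nu$, the final parton spectrum of that shower fixes its entire kernel.

At hadron level, three effects can be bounded with Eq.~(\ref{eq:stab}) for real $a$. First, the descendants of partons with $Z<\epsilon$ have $\sum_hZ_h^a\le\epsilon^{a-1}$, so freezing contributes $\delta\le2\epsilon^{a-1}$. Second, wide-angle hadrons that one excludes in order to satisfy Eq.~(\ref{eq:radius}) contribute at most their mean $\sum_hZ_h^a$.

Third, suppose that the angles $\chi_h$ depend on the parton energy while the law of the species and of the $y_h$ does not. We compare with the scale invariant model in which all $\chi_h=0$. The inequality $|1-P_\ell(1-2u)|\le\lambda_\ell u$ gives $\delta\le\lambda_\ell\langle\sum_hZ_h^a\sin^2(\chi_h/2)\rangle$. For a fixed polynomial $f$ only finitely many $\ell$ enter, so the error is of second order in the hadronization angles.

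\end{document}
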